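\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short derivation of the linear Landau equation\\ for a tagged particle in a dense free gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
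\maketitle

\begin{abstract}
Bodineau and Le Bris showed that, in dimensions $d\geq4$, the velocity of a tagged particle coupled by a mean field force to an ideal gas of density $N$ converges, on times of order $N$, to the diffusion associated with the linear Landau equation. We give a short proof of their theorem. It rests on an explicit corrector, which transfers the force to particles that have not yet reached the tagged one, and on moment computations at equilibrium. No stability estimate for the microscopic trajectories is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A particle immersed in a gas obeys Newton's laws, and yet on large scales its velocity looks like a Markov process. Justifying this is a classical problem of kinetic theory, surveyed in \cite[Chapter 8]{Spohn}, and the answer is known only in a few scaling regimes. At low density, Brownian motion has been derived for hard spheres \cite{BGS16} and for the Lorentz gas \cite{LT20}. A heavy particle in an ideal gas is treated in \cite{DGL81,KL10}. For a particle weakly coupled to fixed scatterers, the velocity converges to a Landau diffusion \cite{KP80,DGL87}. When all the particles interact through a mean field force, the expected limit is the linear Lenard--Balescu equation \cite{NVW22}. Rigorous results in that direction concern shorter times \cite{DS21}, or a truncated hierarchy with added noise \cite{DLB25}.

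Bodineau and Le Bris \cite{BLB26} reached the kinetic timescale for a Hamiltonian model in which the gas particles interact only with the tagged one. Let $\T=[-N^\eta,N^\eta]^d$ be a periodic box, with $\eta\geq2$. Let $\Phi\in\mathcal C^3_c(\R^d)$ be even and supported in the ball $\cB(0,R)$; we exclude the trivial case $\Phi\equiv0$. The tagged particle $(X,V)$ and the background particles $(x^i,v^i)$ evolve by
\begin{equation}\label{eq:newton}
\dot X_t=V_t,\qquad \dot V_t=-\frac1N\sum_i\nabla\Phi(X_t-x^i_t),\qquad
\dot x^i_t=v^i_t,\qquad \dot v^i_t=\frac1N\nabla\Phi(X_t-x^i_t).
\end{equation}
For a gas at equilibrium with density $N$, and $d\geq4$, they proved that $(V_{\tau N})_{\tau\in[0,1]}$ converges to a diffusion.

Their proof, the only one we know of, deletes one background particle and compares the two resulting dynamics. To make this comparison last long enough, they construct sets of good configurations, improve these sets by a bootstrap of concentration inequalities, and prove a Gr\"onwall lemma with time-averaged coefficients. The purpose of this paper is to prove the same theorem without any of these steps. Besides textbook facts on Poisson processes and diffusions, we use only the tightness criterion of Aldous.

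\subsection{Formalism and main result}

\subsubsection{Initial measure}

Let $\gamma$ be the standard Gaussian density on $\R^d$, and let $g_0\geq0$ satisfy $\int g_0\gamma=1$. In the grand canonical ensemble of \cite{BLB26}, $X_0$ is uniform on $\T$ and $V_0$ is independent of it, with density $g_0\gamma$. Given $(X_0,V_0)$, the background is a Poisson process on $\T\times\R^d$ with intensity $Ne^{-\Phi(X_0-x)/N}\gamma(v)\,dx\,dv$.

We work with the relative positions $y^i=x^i-X$. As $\nabla\Phi$ is odd, \eqref{eq:newton} becomes
\begin{equation}\label{eq:dyn}
\dot V_t=F_t:=\frac1N\sum_i\nabla\Phi(y^i_t),\qquad \dot y^i_t=v^i_t-V_t,\qquad \dot v^i_t=-\frac1N\nabla\Phi(y^i_t).
\end{equation}
There are almost surely finitely many particles, so the flow is defined for all $t\in\R$.

The symbols $\bbP$ and $\E$ always refer to the case $g_0=1$. Under $\bbP$, the velocity $V_0$ has law $\gamma$, and $\omega=\{(y^i_0,v^i_0)\}$ is an independent Poisson process with intensity $Ne^{-\Phi(y)/N}\gamma(v)\,dy\,dv$. The flow \eqref{eq:dyn} preserves the number of particles, Lebesgue measure and the energy $\frac12|V|^2+\sum_i\big(\frac12|v^i|^2+\frac1N\Phi(y^i)\big)$. Hence \emph{$\bbP$ is stationary}.

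\subsubsection{Main result}

Define
\begin{align}
D(V)&=\int_{\R^d}dx\int_{\R^d}dw\,\gamma(V+w)\,\nabla\Phi(x)\otimes\int_{-\infty}^0\nabla\Phi(x+sw)\,ds,\label{eq:D}\\
\Lambda(V)&=-\int_{\R^d}dx\int_{\R^d}dw\,\gamma(V+w)\Hess\Phi(x)\int_{-\infty}^0\int_{-\infty}^s\nabla\Phi(x+uw)\,du\,ds.\label{eq:Lambda}
\end{align}

\begin{theorem}[{\cite[Theorem 1]{BLB26}}]\label{thm}
Let $d\geq4$. The matrix $D$ is symmetric and positive definite; call $\Sigma$ its square root. As $N\to\infty$, the process $(V_{\tau N})_{\tau\in[0,1]}$ converges in law in $\mathcal C([0,1],\R^d)$ to the solution of
\begin{equation}\label{eq:sde}
d\cV_\tau=2\Lambda(\cV_\tau)\,d\tau+\sqrt2\,\Sigma(\cV_\tau)\,dB_\tau,\qquad \cV_0\sim g_0\gamma,
\end{equation}
where $B$ is a Brownian motion in $\R^d$.
\end{theorem}

In \cite{BLB26}, $g_0$ is bounded with a bounded continuous derivative; we do not need this assumption. The generator of \eqref{eq:sde} is
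\[
\cL f=2\Lambda\cdot\nabla f+D:\Hess f,
\]
and its Fokker--Planck equation is the linear Landau equation (Remark~\ref{rk:landau}).

\subsection{Sketch of the proof}

\paragraph{Anticipating the force.}
The force $F_t$ is of order $N^{-1/2}$, whereas the drift to be identified is of order $N^{-1}$. We add to $f(V_t)$ the increment that the nearby particles would produce if everything moved in straight lines for a short while. The time derivative of the corrected function has two parts. The first is the force that will be exerted by particles which are still \emph{outside} the interaction ball. The second is an explicit quadratic function of the empirical measure, whose mean is close to $\cL f/N$.

\paragraph{Recollisions.}
A particle which has never met the tagged particle has had no effect at all on its past. Given this past, such particles are uniformly distributed, and their contribution to the first part has mean zero. The only error comes from the velocities for which an incoming particle has met the tagged one before. Apart from very small and very large relative velocities, these lie in a thin tube around a curve, and the tube has expected volume $o(1/N)$.

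\paragraph{The timescale $(\log N)^2$.}
The second part is averaged over time windows of length $(\log N)^2$. On such a window the gas may be replaced by a free gas, so the averaging reduces to a variance computation for a Poisson process. The same replacement improves the trivial bound on the increments of $V$ by a logarithm, which is what the tube estimate needs when $d=4$.

\paragraph{Origin of the ideas.}
Correcting $f$ in this way is the perturbed test function method of \cite{Kur75,PSV77}. A related device, which credits a gas particle on arrival with the momentum it will transfer, is used in \cite{KL10}. Bounding self-intersections through the volume of a tube is in the spirit of \cite{KP80}. From \cite{BLB26} we keep the martingale problem, the use of stationarity, the singling out of one background particle, the symmetric form of $D$, and the observation that a recollision after a time $s$ confines a velocity to a ball of radius $O(1/s)$. What is new is to move the force outside the interaction ball \emph{before} singling out a particle. We then never have to measure the influence of one particle on the dynamics: it is either exactly zero or discarded.

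\paragraph{Limitations.}
Our error in the martingale problem is logarithmic in $N$, whereas that of \cite{BLB26} is a power of $N$. This does not affect Theorem~\ref{thm}. Like \cite{BLB26}, we do not treat $d=3$: the condition $d\geq4$ is essential in \eqref{eq:normc} and in Section~\ref{sec:rec}.

\subsection{Notations}

Throughout, $N$ is large, and $C$ denotes a constant depending only on $d$, $R$, $\Phi$ and the test function $f$.

\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\bbP)$, and $w$ stands for the relative velocity $v-V$.

\item We fix a time window, a velocity cutoff and an anticipation time:
\[
T=(\log N)^2,\qquad \delta=N^{-1/4}(\log N)^{-1/2},\qquad \theta=\theta(w)=\frac{5R}{\sqrt{|w|^2+\delta^2}}.
\]
Note that
\begin{equation}\label{eq:theta}
\theta|w|\leq5R\quad\text{for all }w,\qquad\quad \theta|w|\geq3R\quad\text{if }|w|\geq\delta.
\end{equation}

\item An \emph{observable} is a bounded measurable function $a(y,v,V)$ on $\T\times\R^d\times\R^d$, possibly vector valued. It is \emph{centered} if $\int_\T a\,dy=0$ for all $(v,V)$, and \emph{local} if it vanishes for $|y|>6R$. For instance $\nabla\Phi=\nabla\Phi(y)$ is centered and local. We write $\nabla a$ for the gradient in all three variables, and a $\mathcal C^1$ observable is required to have a bounded gradient.

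\item For an observable $a$ we set
\begin{gather*}
\pi_t(a)=\frac1N\sum_ia(y^i_t,v^i_t,V_t),\qquad \av a(V)=\int a(y,v,V)\,\gamma(v)\,dy\,dv,\\
\|a\|_*=\sup_V\Big(\av{|a|^2}^{1/2}+N^{-1/4}\av{|a|^4}^{1/4}\Big).
\end{gather*}
Thus $F_t=\pi_t(\nabla\Phi)$. If $a$ is $\mathcal C^1$, then \eqref{eq:dyn} gives
\begin{equation}\label{eq:chain}
\frac{d}{dt}\pi_t(a)=\pi_t(w\cdot\nabla_ya)+F_t\cdot\pi_t(\nabla_Va)-\frac1N\pi_t(\nabla\Phi\cdot\nabla_va).
\end{equation}

\item The free transport is $S_ta(y,v,V)=a(y+tw,v,V)$. It preserves $\av{\cdot}$, the norm $\|\cdot\|_*$ and the property of being centered.
\end{itemize}

\section{Convergence of the tagged particle}

In this section we deduce Theorem~\ref{thm} from two lemmas, which are proved in Sections~\ref{sec:eq} and~\ref{sec:rec}.

\subsection{Martingale problem}

Let $\cF_t=\sigma(V_s,\ 0\leq s\leq t)$. Fix $f\in\mathcal C^3(\R^d)$, bounded together with its derivatives up to order three, and set
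\[
M_t=f(V_t)-f(V_0)-\frac1N\int_0^t\cL f(V_s)\,ds.
\]

\begin{proposition}\label{prop}
For all $(\cF_t)$-stopping times $\sigma\leq\sigma'\leq N$ and every $\cF_\sigma$-measurable $G$ with $|G|\leq1$,
\[
\big|\E[G\,(M_{\sigma'}-M_\sigma)]\big|\leq C(\log N)^{-1/2}.
\]
\end{proposition}

We introduce the corrector and the anticipated force,
\begin{equation}\label{eq:c}
c(y,v,V)=\nabla f(V)\cdot\int_0^{\theta}\nabla\Phi(y+sw)\,ds,\qquad
h(y,v,V)=\nabla f(V)\cdot\nabla\Phi(y+\theta w).
\end{equation}
Both are centered, because $\theta$ does not depend on $y$, and both are local, by \eqref{eq:theta}. By homogeneity in $(w,\delta)$, the derivatives of order $k$ of $\theta$ and of $\theta w$ are $O(\theta^{k+1})$ and $O(\theta^k)$ respectively. Writing $c=\theta\int_0^1\nabla f(V)\cdot\nabla\Phi(y+r\theta w)\,dr$, we see that $c$ is $\mathcal C^2$ and that
\begin{equation}\label{eq:derc}
|\nabla^kc|\leq C(1+\theta)^{k+1}\,\mathbf 1_{|y|\leq6R},\qquad k=0,1,2.
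\end{equation}
By construction $w\cdot\nabla_yc=h-\nabla f\cdot\nabla\Phi$, while $\frac d{dt}f(V_t)=\pi_t(\nabla f\cdot\nabla\Phi)$. So \eqref{eq:chain} yields the exact identity
\begin{equation}\label{eq:identity}
\frac d{dt}\Big(f(V_t)+\pi_t(c)\Big)=\pi_t(h)+\frac1N\Big(\cL f(V_t)+W_t\Big),
\end{equation}
where
\[
W_t=NF_t\cdot\pi_t(\nabla_Vc)-\pi_t(\nabla\Phi\cdot\nabla_vc)-\cL f(V_t).
\]
After integration,
\begin{equation}\label{eq:M}
M_t=\int_0^t\pi_s(h)\,ds+r_t,\qquad r_t=\pi_0(c)-\pi_t(c)+\frac1N\int_0^tW_s\,ds.
\end{equation}
The following lemmas say that the remainder is uniformly small, and that the anticipated force is almost orthogonal to the past.

\begin{lemma}\label{lem:rem}
We have $\E\big[\sup_{t\in[0,N]}|r_t|\big]\leq C(\log N)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{lem:rec}
If $t\in[0,N]$ and $G$ is $\cF_t$-measurable with $|G|\leq1$, then
$\big|\E[G\,\pi_t(h)]\big|\leq\dfrac{C}{N\log N}$.
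\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop}]
By \eqref{eq:M},
\[
\E[G\,(M_{\sigma'}-M_\sigma)]=\int_0^N\E\big[G\,\mathbf 1_{\sigma\leq t<\sigma'}\,\pi_t(h)\big]\,dt+\E[G\,(r_{\sigma'}-r_\sigma)].
\]
The variable $G\,\mathbf 1_{\sigma\leq t<\sigma'}$ is $\cF_t$-measurable, so Lemma~\ref{lem:rec} bounds the first term. Lemma~\ref{lem:rem} bounds the second.
\end{proof}

\subsection{The macroscopic coefficients}

Substitute $x=-y$ in \eqref{eq:D}. In \eqref{eq:Lambda}, write the double time integral as $\int_0^\infty s\,\nabla\Phi(x-sw)\,ds$ and substitute $x=y+sw$. This gives
\[
D(V)=\int\gamma(V+w)A(w)\,dw,\qquad\Lambda(V)=\int\gamma(V+w)\lambda(w)\,dw,
\]
with
\begin{equation}\label{eq:kernels}
\begin{aligned}
A(w)&=\int_{\R^d}\int_0^\infty\nabla\Phi(y)\otimes\nabla\Phi(y+sw)\,ds\,dy,\\
\lambda(w)&=-\int_{\R^d}\int_0^\infty s\Hess\Phi(y+sw)\nabla\Phi(y)\,ds\,dy.
\end{aligned}
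\end{equation}

\begin{lemma}\label{lem:coeff}
The functions $D$ and $\Lambda$ are smooth and bounded, and $D$ is symmetric and positive definite.
\end{lemma}

\begin{proof}
Only $|y|\leq R$ and $s\leq2R/|w|$ contribute to \eqref{eq:kernels}, so $|A(w)|\leq C|w|^{-1}$ and $|\lambda(w)|\leq C|w|^{-2}$. Both kernels belong to $L^1+L^\infty$, hence their convolutions with a Gaussian are smooth and bounded.

By parity, the integral over $s>0$ in $A$ is half of the integral over $s\in\R$. Splitting $y$ along $w$ and $w^\perp$, we get
\[
A(w)=\frac1{2|w|}\int_{w^\perp}p\otimes p\;dy',\qquad p=\int_\R\nabla\Phi\Big(y'+r\frac w{|w|}\Big)dr.
\]
So $D$ is symmetric and nonnegative. If $e\cdot D(V)e=0$, then by continuity $e\cdot\nabla\Phi$ has zero integral on every line. Its Fourier transform at any $k$ then vanishes, as one sees by integrating first in a direction orthogonal to $k$. Thus $e\cdot\nabla\Phi\equiv0$, which forces $e=0$ because $\Phi\not\equiv0$ has compact support.
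\end{proof}

It follows that $\Sigma$ is smooth and bounded. The coefficients of \eqref{eq:sde} are therefore bounded and locally Lipschitz, and the standard theory \cite[Section 5.3]{EK86} applies. For each initial law, \eqref{eq:sde} has a unique solution. Its law is the only one on $\mathcal C([0,1],\R^d)$, with this initial law, under which $f(\cV_\tau)-\int_0^\tau\cL f(\cV_s)\,ds$ is a martingale for all $f\in\mathcal C_c^\infty$.

\begin{remark}\label{rk:landau}
The formulas above show that $\lambda=-\nabla\cdot A$, and that $A(w)w=0$ since $p\cdot w=0$. Hence $\Lambda=\nabla\cdot D=-D(V)V$, and the law $u$ of $\cV_\tau$ is a weak solution of the linear Landau equation $\partial_\tau u=\nabla\cdot\big(D(\nabla u+Vu)\big)$.
\end{remark}

The generator is recovered from the corrector as follows.

\begin{lemma}\label{lem:ident}
Uniformly in $V$, we have $\big|\av{\nabla\Phi\cdot(\nabla_Vc-\nabla_vc)}-\cL f\big|\leq C\delta^2$.
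\end{lemma}

\begin{proof}
Only $|y|\leq R$ matters, and we view $y$ as a point of $\R^d$. For $w\neq0$, let $c^\infty$ be defined as $c$ in \eqref{eq:c}, with $\theta$ replaced by $+\infty$. Then
\begin{align*}
\nabla\Phi(y)\cdot(\nabla_Vc^\infty-\nabla_vc^\infty)
={}&\Hess f(V):\int_0^\infty\nabla\Phi(y)\otimes\nabla\Phi(y+sw)\,ds\\
&-2\nabla f(V)\cdot\int_0^\infty s\Hess\Phi(y+sw)\nabla\Phi(y)\,ds.
\end{align*}
By \eqref{eq:kernels}, the integral of this expression against $\gamma(v)\,dy\,dv$ is exactly $\cL f(V)$. For $|w|>\delta$ we have $c=c^\infty$, by \eqref{eq:theta}. For $|w|\leq\delta$, the expression above and its analogue for $c$ are both $O(|w|^{-2})$, the latter by \eqref{eq:derc}. This region contributes $O(\delta^{d-2})$.
\end{proof}

\subsection{Tightness and conclusion}

We use the criterion of Aldous \cite[Theorem 1]{Ald78}, applied to each coordinate and specialized to continuous paths. A sequence of continuous processes $Y^N$ is tight in $\mathcal C([0,1],\R^d)$ under the following two conditions.
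\begin{itemize}
\item For each $\tau$, the sequence $(Y^N_\tau)_N$ is tight.
\item For all stopping times $\tau_N\leq1$ of the natural filtrations and all positive constants $\varepsilon_N\to0$, the increment $Y^N_{(\tau_N+\varepsilon_N)\wedge1}-Y^N_{\tau_N}$ tends to $0$ in probability.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $Y^N_\tau=V_{\tau N}$, and suppose first that $g_0=1$. Each $Y^N_\tau$ has law $\gamma$. Proposition~\ref{prop} extends by linearity to complex $f$ and $G$. For $k\in\R^d$, apply it with
\[
\sigma=N\tau_N,\qquad\sigma'=N\big((\tau_N+\varepsilon_N)\wedge1\big),\qquad f(V)=e^{ik\cdot V},\qquad G=e^{-ik\cdot V_\sigma}.
\]
Since $\cL f$ is bounded,
\[
\big|\E\big[e^{ik\cdot(V_{\sigma'}-V_\sigma)}\big]-1\big|\leq C\big(\varepsilon_N+(\log N)^{-1/2}\big)\longrightarrow0.
\]
By L\'evy's continuity theorem, $V_{\sigma'}-V_\sigma\to0$ in probability. So $(Y^N)$ is tight.

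Now take $f\in\mathcal C_c^\infty$, deterministic times $\sigma=N\tau\leq\sigma'=N\tau'$, and for $G$ a bounded continuous function of $(Y^N_s)_{s\leq\tau}$. Then $G(M_{\sigma'}-M_\sigma)$ is a bounded continuous function of $Y^N$ which does not otherwise depend on $N$. By Proposition~\ref{prop}, every limit point solves the martingale problem for $\cL$ with initial law $\gamma$. By uniqueness, $Y^N$ converges in law to the solution $\cV$ of \eqref{eq:sde} started from $\gamma$.

For general $g_0$, the initial measure is $g_0(V_0)\,\bbP$. We must show that $\E[g_0(V_0)\Psi(Y^N)]\to\E[g_0(\cV_0)\Psi(\cV)]$ for every bounded continuous $\Psi$. If $g_0$ is bounded and continuous, this follows from the previous case. It extends to all $g_0\in L^1(\gamma)$ by density, because both sides are Lipschitz functions of $g_0\in L^1(\gamma)$, uniformly in $N$.
\end{proof}

\section{Controls at equilibrium}\label{sec:eq}

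The goal of this section is to prove Lemma~\ref{lem:rem}. Along the way we obtain the bound on the increments of $V$ which is used in Section~\ref{sec:rec}.

\subsection{The empirical measure on short times}

Recall that, for a Poisson process with intensity $\mu$, the joint cumulant of the sums $\sum_za_1(z),\dots,\sum_za_k(z)$ over its points is $\int a_1\cdots a_k\,d\mu$.

\begin{lemma}[Moments]\label{lem:mom}
For every observable $a$ and every $t\in\R$,
\[
\big\|\pi_t(a)-\av a(V_t)\big\|_4\leq CN^{-1/2}\|a\|_*.
\]
In particular $\|F_t\|_4\leq CN^{-1/2}$.
\end{lemma}

\begin{proof}
We may take $a$ scalar and, by stationarity, $t=0$. Given $V_0$, the $k$-th cumulant of $\pi_0(a)$ is $\kappa_k=N^{1-k}\av{a^ke^{-\Phi/N}}$. By Cauchy--Schwarz, $|\kappa_1-\av a|\leq CN^{-1}\av{|a\Phi|}\leq CN^{-1}\|a\|_*$. The fourth central moment is $3\kappa_2^2+\kappa_4\leq CN^{-2}\|a\|_*^4$.
\end{proof}

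\begin{lemma}[Free transport]\label{lem:free}
Let $s,t\in[0,T]$.
\begin{enumerate}
\item[(i)] If $a$ is a centered $\mathcal C^1$ observable, then
$\|\pi_t(a)-\pi_0(S_ta)\|_2\leq CT^2N^{-1}\|\nabla a\|_*$.
\item[(ii)] If $b$ is a local scalar observable and $\varphi=\partial_j\Phi$, then
$|\av{S_s\varphi\;S_tb}|\leq C(1+|t-s|)^{-2}\|b\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $a$ scalar. Since $\partial_uS_ua=w\cdot\nabla_yS_ua$, formula \eqref{eq:chain} gives, for $u\in[0,t]$,
\[
\frac d{du}\pi_u(S_{t-u}a)=F_u\cdot\pi_u(\nabla_VS_{t-u}a)-\frac1N\pi_u(\nabla\Phi\cdot\nabla_vS_{t-u}a).
\]
We have $\|\nabla S_{t-u}a\|_*\leq CT\|\nabla a\|_*$. The observable $\nabla_VS_{t-u}a$ is centered, and Cauchy--Schwarz gives $|\av{\nabla\Phi\cdot\nabla_vS_{t-u}a}|\leq CT\|\nabla a\|_*$. By Lemma~\ref{lem:mom} and H\"older's inequality, both terms on the right have $L^2$ norm at most $CTN^{-1}\|\nabla a\|_*$. It remains to integrate over $u$.

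(ii) Let $r=|t-s|$. The quantity to be bounded is $\av{b\,S_{s-t}\varphi}$. For $r\leq1$, use Cauchy--Schwarz. For $r\geq1$, the integrand vanishes unless $|y|\leq6R$ and $rw$ is within distance $7R$ of the lattice $2N^\eta\Z^d$. This confines $v$ to balls of radius $7R/r$, centered on a translated lattice of mesh $2N^\eta/r\geq1$. Their union has Gaussian measure at most $Cr^{-d}$. Cauchy--Schwarz now gives the bound $Cr^{-d/2}\|b\|_*$, and $d/2\geq2$.
\end{proof}

\begin{lemma}[Velocity increments]\label{lem:vel}
For all $s,t\in\R$, we have $\|V_t-V_s\|_2\leq C\,\dfrac{|t-s|+T}{\sqrt{NT}}$.
\end{lemma}

\begin{proof}
By stationarity and the triangle inequality, it is enough to prove $\|V_t-V_0\|_2\leq C\sqrt{T/N}$ for $t\in[0,T]$. Let $b=\int_0^tS_u\nabla\Phi\,du$. By Lemma~\ref{lem:free}(i), $\|V_t-V_0-\pi_0(b)\|_2\leq CT^3/N$. The observable $b$ is centered, $\av{|b|^2}\leq CT$ by Lemma~\ref{lem:free}(ii), and $\av{|b|^4}^{1/4}\leq CT$. So $\|b\|_*\leq C\sqrt T$, and Lemma~\ref{lem:mom} concludes.
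\end{proof}

\subsection{Averaging in time}

\begin{lemma}\label{lem:avg}
Let $a$ be a centered, local, $\mathcal C^1$ observable with values in $\R^d$, and set
\[
Q_t=NF_t\cdot\pi_t(a)-\av{\nabla\Phi\cdot a}(V_t).
\]
Then $\|Q_t\|_2\leq C\|a\|_*$, and
\[
\Big\|\frac1T\int_0^TQ_t\,dt\Big\|_1\leq\frac{C}{\sqrt T}\|a\|_*+\frac{CT^2}{\sqrt N}\big(\|a\|_*+\|\nabla a\|_*\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:mom} and H\"older's inequality. For the second, we treat each coordinate separately. Let $\varphi=\partial_j\Phi$ and $b=a_j$, and write $\varphi_t=S_t\varphi$ and $b_t=S_tb$. The function $V\mapsto\av{\varphi b}(V)$ has Lipschitz constant at most $C\|\nabla a\|_*$. Hence, by Lemmas~\ref{lem:mom}, \ref{lem:free}(i) and~\ref{lem:vel}, for $t\in[0,T]$ the $j$-th term of $Q_t$ differs from
\[
U_t=N\pi_0(\varphi_t)\,\pi_0(b_t)-\av{\varphi b}(V_0)
\]
by at most $CT^2N^{-1/2}(\|a\|_*+\|\nabla a\|_*)$ in $L^1$.

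The variables $U_t$ depend only on the initial configuration. Let $\bbP_0$ be defined as $\bbP$, with the homogeneous intensity $N\gamma(v)\,dy\,dv$. Then $d\bbP/d\bbP_0=e^{-\pi_0(\Phi)}/\E_0[e^{-\pi_0(\Phi)}]$, and the Laplace functional of the Poisson process gives
\[
\E_0\big[(d\bbP/d\bbP_0)^2\big]=\exp\Big(N\int_\T\big(e^{-\Phi/N}-1\big)^2dy\Big)\leq C.
\]
By Cauchy--Schwarz, it is enough to bound $\frac1T\int_0^TU_t\,dt$ in $L^2(\bbP_0)$.

Under $\bbP_0$ and given $V_0$, the variables $\pi_0(\varphi_t)$ and $\pi_0(b_t)$ have mean zero, and their covariance is $\av{\varphi_tb_t}/N=\av{\varphi b}/N$. Expanding the fourth moment in cumulants, we obtain
\[
\E_0[U_sU_t\mid V_0]=\av{\varphi_s\varphi_t}\av{b_sb_t}+\av{\varphi_sb_t}\av{\varphi_tb_s}+\frac1N\av{\varphi_sb_s\varphi_tb_t}.
\]
By Lemma~\ref{lem:free}(ii), this is at most $C\|a\|_*^2\big((1+|t-s|)^{-2}+N^{-1}\big)$. Its average over $(s,t)\in[0,T]^2$ is at most $C\|a\|_*^2/T$.
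\end{proof}

\subsection{Control of the remainder}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
\textbf{Step 1: norms of the corrector.}
Since $d\geq4$, uniformly in $V$,
\[
\int(1+\theta)^k\gamma(v)\,dv\leq C+C\int_0^1\frac{\rho^3\,d\rho}{(\rho^2+\delta^2)^{k/2}}.
\]
This is $O(1)$ for $k=2$, $O(\log N)$ for $k=4$, and $O(\delta^{-4})=O(N(\log N)^2)$ for $k=8$. From \eqref{eq:derc}, and from $1+\theta\leq C/\delta$ for the last bound, we deduce
\begin{equation}\label{eq:normc}
\|c\|_*\leq C,\qquad\|\nabla c\|_*\leq C\sqrt{\log N},\qquad\|\nabla^2c\|_*\leq C\delta^{-1}\sqrt{\log N}=CN^{1/4}\log N.
\end{equation}

\medskip\noindent\textbf{Step 2: the integral of $W$.}
Let $Q_t$ be as in Lemma~\ref{lem:avg} with $a=\nabla_Vc$, and let $b=\nabla\Phi\cdot\nabla_vc$. By Lemma~\ref{lem:ident},
\[
W_t=Q_t-\big(\pi_t(b)-\av b(V_t)\big)+O(\delta^2).
\]
Lemmas~\ref{lem:mom} and~\ref{lem:avg}, together with \eqref{eq:normc} and $T=(\log N)^2$, give
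\[
\|W_t\|_2\leq C\sqrt{\log N},\qquad\Big\|\frac1T\int_0^TW_t\,dt\Big\|_1\leq\frac C{\sqrt{\log N}}.
\]
Cut $[0,t]$ into intervals of length $T$ and a shorter last one, on which we use Cauchy--Schwarz:
\[
\sup_{t\leq N}\Big|\int_0^tW_s\,ds\Big|\leq\sum_{k=0}^{\lfloor N/T\rfloor-1}\Big|\int_{kT}^{(k+1)T}W_s\,ds\Big|+\Big(T\int_0^NW_s^2\,ds\Big)^{1/2}.
\]
By stationarity, the right side has expectation at most $CN(\log N)^{-1/2}+C\sqrt{NT\log N}$. After division by $N$, this is $O((\log N)^{-1/2})$.

\medskip\noindent\textbf{Step 3: the boundary terms.}
Let $K_t=\pi_t(c)$. By \eqref{eq:identity},
\[
\dot K_t=\pi_t(h)-\nabla f(V_t)\cdot F_t+\frac1N\big(\cL f(V_t)+W_t\big).
\]
As $c$ and $h$ are centered and $\|c\|_*+\|h\|_*\leq C$, Lemma~\ref{lem:mom} and Step 2 give $\|K_t\|_4+\|\dot K_t\|_2\leq CN^{-1/2}$. Therefore
\[
\E\Big[\sup_{t\leq N}|K_t|^3\Big]\leq\E\big[|K_0|^3\big]+3\int_0^N\|K_t\|_4^2\,\|\dot K_t\|_2\,dt\leq CN^{-1/2}.
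\]
So $\E[\sup_{t\leq N}|K_t|]\leq CN^{-1/6}$. Together with Step 2, this proves the lemma.
\end{proof}

\section{Probability of recollision}\label{sec:rec}

It remains to prove Lemma~\ref{lem:rec}. We use the Mecke equation \cite[Theorem 4.1]{LP18}: if $\omega$ is a Poisson process with finite diffuse intensity $\mu$, and $\Psi$ is bounded and measurable, then
\[
\E\Big[\sum_{z\in\omega}\Psi(z,\omega)\Big]=\int\E\big[\Psi(z,\omega\cup\{z\})\big]\,\mu(dz).
\]

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
\textbf{Step 1: adding a particle.}
By stationarity, it is enough to bound $\E[G\,\pi_0(h)]$ when $G$ is a measurable function of $(V_s)_{s\in[-N,0]}$ with $|G|\leq1$. Through the flow, we regard $G=G(V_0,\omega)$ as a function of the configuration at time $0$. Apply the Mecke equation given $V_0$, and subtract a term which vanishes because $h$ is centered:
\begin{equation}\label{eq:mecke}
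\E[G\,\pi_0(h)]=\E\int\Big(e^{-\Phi(y)/N}G\big(V_0,\omega\cup\{(y,v)\}\big)-G(V_0,\omega)\Big)\,h(y,v,V_0)\,\gamma(v)\,dy\,dv.
\end{equation}
From now on $(V_s)$ is the trajectory generated by $(V_0,\omega)$, without the added particle, and $w=v-V_0$. Set
\[
\xi_s=\int_0^s(V_{-u}-V_0)\,du.
\]
A free particle with data $(y,v)$ at time $0$ has relative position $y-sw+\xi_s$ at time $-s$. Suppose that this point of $\T$ stays outside $\cB(0,R)$ for all $s\in[0,N]$. Adding the free particle to the trajectory of $(V_0,\omega)$ then produces a solution of \eqref{eq:dyn} on $[-N,0]$. By uniqueness, the added particle does not change $G$. Moreover $\Phi(y)=0$, so the integrand of \eqref{eq:mecke} vanishes.

The integrand also vanishes unless $y+\theta w\in\cB(0,R)$ in $\T$. It is therefore supported on the velocities $v$ such that
\begin{equation}\label{eq:bad}
\big|(s+\theta)w-\xi_s-k\big|\leq2R\qquad\text{for some }s\in[0,N]\text{ and }k\in2N^\eta\Z^d.
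\end{equation}
Since $\int|h|\,dy\leq C$, it suffices to show that \eqref{eq:bad} has probability $O(1/(N\log N))$ under $\bbP\otimes\gamma(v)dv$.

\medskip\noindent\textbf{Step 2: slow particles, windings and early returns.}
The event $|w|\leq\delta$ has probability at most $C\delta^4=C/(N(\log N)^2)$.

If \eqref{eq:bad} holds with $k\neq0$, then by \eqref{eq:theta} the vector $sw-\xi_s=sv-\int_0^sV_{-u}\,du$ has norm at least $2N^2-7R\geq N^2$. Hence $|v|+\frac1N\int_0^N|V_{-u}|\,du\geq N$. By stationarity and Chebyshev's inequality, this has probability $O(N^{-2})$.

In the remaining case $|w|>\delta$ and $k=0$. Then $3R\leq\theta|w|\leq5R$, and \eqref{eq:bad} implies
\begin{equation}\label{eq:bad2}
|\xi_s|\geq R\qquad\text{and}\qquad|sw-\xi_s|\leq7R.
\end{equation}
For $s\leq T$ we have $|\xi_s|\leq T\int_0^T|F_{-u}|\,du$, and the right side has $L^4$ norm at most $CT^2N^{-1/2}$ by Lemma~\ref{lem:mom}. So \eqref{eq:bad2} holds for some $s\leq T$ with probability $O(T^8N^{-2})$.

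\medskip\noindent\textbf{Step 3: late returns.}
Cover $[T,N]$ by $O(\log N)$ intervals $[L,2L]$, with $L=2^jT$, and fix one of them. Consider the curve $\zeta_s=\xi_s/s$, which satisfies
\[
\dot\zeta_s=\frac1{s^2}\int_0^s(V_{-s}-V_{-u})\,du.
\]
For $s\geq T$, Lemma~\ref{lem:vel} gives $\|\zeta_s\|_2\leq Cs/\sqrt{NT}$ and $\|\dot\zeta_s\|_2\leq C/\sqrt{NT}$. Therefore
\[
\ell:=L\Big(|\zeta_L|+\int_L^{2L}|\dot\zeta_s|\,ds\Big)\qquad\text{satisfies}\qquad\E[\ell^2]\leq\frac{CL^4}{NT}.
\]
Suppose that \eqref{eq:bad2} holds for some $s\in[L,2L]$. The first inequality gives $R\leq2L|\zeta_s|\leq2\ell$. The second places $w$ within distance $7R/L$ of the arc $\zeta([L,2L])$. This arc does not depend on $v$ and has length at most $\ell/L$, so its $7R/L$-neighborhood is covered by at most $1+\ell/R$ balls of radius $8R/L$. When $\ell\geq R/2$, we have $1+\ell/R\leq6\ell^2/R^2$.

Given $(V_0,\omega)$, the velocities $v$ in question thus have Gaussian measure at most $CL^{-d}\ell^2$. Taking the expectation and using $d\geq4$, the interval $[L,2L]$ contributes at most
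\[
\frac{CL^{4-d}}{NT}\leq\frac C{NT}.
\]
The sum over the $O(\log N)$ intervals is $O(1/(N\log N))$. This proves Lemma~\ref{lem:rec} and completes the proof of Theorem~\ref{thm}.
\end{proof}

\end{document}
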